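\documentclass[prl,amsmath,aps,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hU}{\hat U}
\newcommand{\hZ}{\hat Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Analytic Solution of the Two-Dip Experiment in the Mean-Field Electron Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nonlinear local mean-field kinetic equations of the electron
glass for an arbitrary sequence of gate-voltage steps, in the limit of
strong localization and many sites per screening volume. The steps leave
dips in the density of states, whose positions, shapes and areas we obtain
in closed form and with controlled errors. Time enters only through the
percolation probability $P(\xi\ln t)$, and the total area of the dips is
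conserved. In the two-dip experiment the areas become equal when $P$ reaches
a value between $1/2$ and $1/\sqrt2$, the upper value corresponding to
vanishing interaction. In this limit the {\it domino} speed-up of the
relaxation, found numerically in small samples, results from screening and
survives in macroscopic films. Screening also accounts for the drift of the
old dip toward the new one.
\end{abstract}

\maketitle

Many glasses keep a record of the conditions under which they have aged. In
Anderson insulators and granular metals this record can be read
electrically: the conductance has a dip at the gate voltage $V_g$ at which
the sample was held~\cite{BenChorin,Grenet2007}. The dip is commonly
associated with the {\it Coulomb gap}~\cite{ES} in the density of states
(DOS). In the two-dip experiment (TDE)~\cite{TDE} the gate is switched from
$V_1$ to $V_2$. The old dip then fades while a new one grows, and the time
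$\tau$ at which their depths coincide is used to characterize the dynamics.

Existing analytic theories start from an assumption about the slow degrees
of freedom. They posit a growth law for the gap~\cite{Yu}, shift and smear a
given gap without relaxation~\cite{Lebanon}, or couple the electrons to
fluctuators with a broad spectrum of rates~\cite{Kozub,Lemonik}. The local
mean-field kinetic equations need no such input, but they have mostly been
studied in linearized form~\cite{Amir2008,Amir2009,AmirRev,Bhandari}. Meroz,
Oreg and Imry~\cite{MOI} integrated the nonlinear equations numerically for
25 sites and recovered the TDE. They also found that interactions can shorten
$\tau$, which they called a {\it domino} effect and attributed to the finite
size of the sample, and they noted a {\it swerve} of the old dip whose origin
they left open.

Here we solve the nonlinear equations in a controlled limit, for any gate
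history and any ratio of sample size to screening length. To our knowledge
the dips have not previously been derived from these equations. Three
familiar ideas enter: the percolation picture of hopping~\cite{AHL}, the
Onsager reaction field as the origin of the thermal Coulomb
dip~\cite{Onsager,Pankov}, and the storage of memory in a slowly relaxing
polaron cloud~\cite{Kozub}. We state the solution and its consequences first,
and give the full derivation in the Appendix.

The sample is a box $\Omega$ of linear size $L$ and fixed shape in $d=2$ or
$3$ dimensions, with leads on two opposite faces. Its $N$ sites are Poisson
points of unit density. Their bare energies $\epsilon_i$ are independent and
uniform in $[-W/2,W/2]$, and we write $\nu=1/W$. The local energies are
\be\label{eq:E}
E_i=\epsilon_i+V_g+\sum_{j\ne i}U(r_{ij})(n_j-n_b),\qquad
U(r)=\frac{e^2}{\kappa}\left[\frac1{\sqrt{r^2+a^2}}-\frac1{\sqrt{r^2+a^2+4D^2}}\right].
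\ee
Here $n_b$ is any constant background charge and $D$ is the distance to a
screening gate, with $D=\infty$ for the unscreened case of Ref.~\cite{MOI}.
The cutoff $a$ may lie anywhere between a fixed microscopic length $a_0>0$
and $L$. The occupations obey
\be\label{eq:kin}
\frac{dn_i}{dt}=\sum_j(\Gamma_{ji}-\Gamma_{ij})
+\sum_{l={\rm L,R}}e^{-r_{il}/\xi}\,[f(E_i)-n_i],\qquad
\Gamma_{ij}=n_i(1-n_j)\,e^{-r_{ij}/\xi}\,\mathcal B(E_j-E_i),
\ee
where $\xi$ is the localization length, $r_{il}$ the distance to lead $l$, and
$f(E)=1/(1+e^{E/T})$. The phonon factor $\mathcal B$ is any positive, locally
Lipschitz function with $\mathcal B(E)=e^{-E/T}\mathcal B(-E)$. One example is
the Bose factor of Ref.~\cite{MOI} multiplied by $|E|$, which removes its
divergence at $E=0$. Our results do not depend on $\mathcal B$.

The system starts in equilibrium at $V_1$. The gate is then held at
$V_2,\dots,V_m$ for times $t_k=e^{s_k/\xi}$. We first let $\xi\to0$ at fixed
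$s_k$, and then let $L\to\infty$ with
\be\label{eq:scaling}
e^2/\kappa=\alpha L^{1-d},
\ee
keeping $\alpha$, $D/L$, $W$, $T$ and the $V_k$ fixed. Thus each pair
interacts weakly, but the total interaction of a site, of order $\alpha$, may
be large compared with $W$. The voltage steps may be much larger than $T$.

Join two sites, or a site and a lead, if their distance is less than $s_k$.
We call a site {\it open} in step $k$ if it is connected to a lead, and call
the remaining clusters {\it closed}. At the end of the step the open sites are
in equilibrium with the leads, while each closed cluster is in internal
equilibrium with the charge it had before. A step therefore erases the shorter
steps that precede it, and we may assume $s_2>s_3>\dots>s_m$. The fraction of
open sites tends to $P_k=P(s_k)$, where $P(s)$ is the probability that a site
belongs to the infinite cluster. This function vanishes below the percolation
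threshold $s_c$, and is smooth and increasing above it~\cite{Penrose,LPZ}. We
set $P_1=1$ and $P_{m+1}=0$.

Let $\cU$ be the integral operator on $\Omega$ with kernel $U(|r-r'|)$. The
solution is built from two functions of position,
\be\label{eq:defs}
\psi(P,r)=\big[(1+P\nu\cU)^{-1}1\big](r),\qquad
\lambda(P,r)=P\nu\big[\cU(1+P\nu\cU)^{-1}\cU\big](r,r).
\ee
The first is the fraction of a gate step that survives screening by the open
sites. The second is the reaction potential that these sites exert on a unit
charge at $r$. The mean potentials in the successive steps are
\be\label{eq:y}
y_1=(1+\nu\cU)^{-1}\big[V_1+(\tfrac12-n_b)\,\cU1\big],\qquad
y_k=y_{k-1}+(V_k-V_{k-1})\,\psi(P_k,r).
\ee
We write $\lambda_k=\lambda(P_k,r)$, $\chi(E)=-f'(E)=1/[4T\cosh^2(E/2T)]$ and
$\Lambda=\tr\cU^2$. The quantity $\Lambda$ sets the scale of the dips. It is of
order one for $d=3$ and of order $\ln(2+L/a)$ for $d=2$.

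Our main result concerns the DOS $g(E)=\langle\sum_i\delta(E-E_i)\rangle$ at the
end of step $m$, averaged over the $\epsilon_i$. We also give the DOS $g_c$ of
the conducting network, i.e., of the $N_c$ sites open in that step.
{\it Suppose that no $s_k$ equals $s_c$, that $|y_k(r)|\le W/2-b$ for all $k$
and $r$ with a fixed $b>0$, and that $T/b$ is below a constant independent of
$L$. Then}
\begin{align}
g(E)&=\nu N-\nu\int_\Omega d^dr\sum_{k=1}^m
\big(P_k\lambda_k-P_{k+1}\lambda_{k+1}\big)\,\chi(E-y_m+y_k),\label{eq:g}\\
g_c(E)&=\nu N_c-\nu P_m\int_\Omega d^dr\sum_{k=1}^m
\big(\lambda_k-\lambda_{k+1}\big)\,\chi(E-y_m+y_k).\label{eq:gc}
\end{align}
{\it These equalities hold after integration against any smooth function
supported in $|E|<b/2$. The error is $o(\Lambda)$, in probability with respect
to the positions, plus a band-edge term $O[\Lambda(W/T)^Ce^{-b/T}]$.
Equation~(\ref{eq:gc}) holds for all allowed $a$. So does Eq.~(\ref{eq:g}) in
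$d=2$, while in $d=3$ it requires $a\to\infty$, however slowly.}

The mechanism is simple. An electron repels charge from the open sites and so
lowers its own level by $\lambda$. Occupied levels move down relative to empty
ones, which depletes the DOS at the Fermi energy. After a step, only part of
this polarization cloud can follow the new occupation. The rest still reflects
the old occupation, and maintains a dip at the old Fermi level.

The area of dip $k$ in Eq.~(\ref{eq:g}) is $P_kA(P_k)-P_{k+1}A(P_{k+1})$, where,
in terms of the eigenvalues $u_n\ge0$ of $\cU$,
\be\label{eq:A}
A(P)=\nu\int_\Omega\lambda(P,r)\,d^dr=\sum_n\frac{P\nu^2u_n^2}{1+P\nu u_n}.
\ee
The areas add up to $A(1)$ for every gate history. Such a conservation law was
noted in Ref.~\cite{Lebanon} for a gap that is only shifted and smeared. Here
it holds throughout the relaxation.

For the TDE we put $m=2$ and $P=P(\xi\ln t)$, which gives
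\be\label{eq:tde}
g(E,t)=\nu N-PA(P)\,\chi(E)-\nu\int_\Omega d^dr\,
\big[\lambda(1,r)-P\lambda(P,r)\big]\,\chi\big(E-(V_2-V_1)\psi(P,r)\big).
\ee
The two dips coexist. For $\xi\ln t>s_c$ their areas are smooth functions of
$\xi\ln t$, and are therefore linear in $\ln t$ over windows that contain many
decades but are short compared with $1/\xi$. The slope for the new dip is
$\xi\,d[PA(P)]/ds$. Similarly, a dip written for a time $t_w$ and erased for a
time $t<t_w$ within such a window has this slope times $\ln(t_w/t)$ as its
area. This is the leading form of the full-aging law $\ln(1+t_w/t)$ obtained
from the linearized theory~\cite{Amir2009}.

Equation~(\ref{eq:tde}) also explains the swerve. A scan with frozen
occupations, as used in Ref.~\cite{MOI}, probes $E=V_2-V_g$. The new dip is then
at $V_2$, and the contribution of position $r$ to the old dip is at
\be\label{eq:swerve}
V_g=V_1+(V_2-V_1)\,[1-\psi(P,r)].
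\ee
The spatial mean of $1-\psi$ is proportional to the expectation of the operator
$P\nu\cU(1+P\nu\cU)^{-1}$ in the constant function. It is therefore positive,
and increases with both time and interaction strength. The old dip thus drifts
toward the new one, in the direction seen in Ref.~\cite{MOI}. The cause is the
Hartree potential of the charge exchanged with the leads. In the bulk of a
large gated film $\psi=1/(1+P\nu u_0)$, where $u_0=\int U\,d^2r$.

We now turn to $\tau$. The two areas are equal at the time $e^{s_*/\xi}$ for
which $P_*=P(s_*)$ solves
\be\label{eq:Pstar}
P_*A(P_*)=\tfrac12A(1).
\ee
By Eq.~(\ref{eq:A}), $P<A(P)/A(1)<1$ for $0<P<1$, and the ratio tends to $P$ as
$\alpha\to0$. Hence
\be\label{eq:bounds}
\tfrac12<P_*<\tfrac1{\sqrt2},\qquad \lim_{\alpha\to0}P_*=\tfrac1{\sqrt2}.
\ee
Equal depth is reached earlier still. The depth of the new dip is its area
divided by $4T$. The old dip is a mixture of displaced copies of $\chi$, because
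$\psi$ is not constant in a box, and so is shallower for the same area. For any
shape of the sample, interactions therefore make $\ln\tau$ smaller than its
value at $\alpha\to0$. This is the domino effect. The first sites to open
screen most effectively, so that they build more than their proportional share
of the new dip, and the uneven swerve also flattens the old dip.

Both mechanisms are resolved by our error estimate when $\Lambda=O(1)$, that
is, in $d=3$, or in $d=2$ with $a\propto L$. For $d=2$ with microscopic $a$ we
control only the leading logarithm,
$\lambda\simeq2\pi P\nu(e^2/\kappa)^2\ln L$. To that accuracy $P_*=1/\sqrt2$,
and the speed-up comes from the flattening alone.

The effect does not disappear in large samples. Consider a film in which $a$
and the screening length $1/q_0$, with $q_0=2\pi\nu e^2/\kappa$, are fixed small
fractions of $D$ and $L$. As these fractions tend to zero, Fourier
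transformation of Eq.~(\ref{eq:defs}) gives in the bulk
\be\label{eq:h}
\lambda(P)=\frac{e^2}{\kappa}\,h(Pq_0),\qquad
h(p)=\int_0^\infty dq\;e^{-aq}\,\frac{p}{p+qe^{aq}}.
\ee
In the variable $z=\ln(qe^{aq})$, $h$ is the convolution of the logistic
function of $\ln p-z$ with $\rho(z)=qe^{-aq}/(1+aq)$. Both factors are
log-concave, since $d\ln\rho/dz=(1-aq-a^2q^2)/(1+aq)^2$ decreases with $q$. By
Pr\'ekopa's theorem~\cite{Prekopa}, $\ln h$ is then concave in $\ln p$, so that
$h(Pq_0)/h(q_0)$ increases with $q_0$. It follows that $P_*$ falls
{\it monotonically} from $1/\sqrt2$ to $1/2$ as $q_0a$ grows from zero to
infinity, and both bounds in Eq.~(\ref{eq:bounds}) are sharp.

In an experiment the occupations are not frozen during the scan. We can
describe a reading of duration $t_s<t$ as a third step, with $V_3=V_g$ and
$P_s=P(\xi\ln t_s)>0$. In the bulk of a gated film, Eq.~(\ref{eq:gc}) then shows
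that $g_c(0)$, as a function of $V_g$, has dips at
\be
V_g=V_2\qquad\text{and}\qquad V_g=V_2-(V_2-V_1)\,\frac{1+P_s\nu u_0}{1+P\nu u_0}.
\ee
Their depths are proportional to $\lambda(P)-\lambda(P_s)$ and
$\lambda(1)-\lambda(P)$, respectively. Both have the full width at half depth
$\Gamma=3.53\,T(1+P_s\nu u_0)$, which grows with the interaction. Since $\lambda$
is concave in $P$, the depths cross at $P<(1+P_s)/2$, with equality for
$\alpha\to0$. This gives the dependence of $\tau$ on the scan time, whose
importance was stressed in Refs.~\cite{AmirRev,Grenet2012}.

The solution has several limitations. The temperature exceeds the interaction
between neighbors, so the memory is kinetic and does not rely on metastable
minima of the free energy. The limit $\xi\to0$ excludes variable-range hopping.
Our bound for it, Eq.~(\ref{eq:err}), requires $\xi\ln N\ll\delta$, where
$\delta$ is the distance from $s_k$ to the nearest bond length. This is mild for
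sites on a host lattice, but for Poisson positions $\delta\sim1/N$. We determine
the exponent of $\tau$ and not its prefactor, so we do not address the increase
of $\tau$ with interaction that Ref.~\cite{MOI} found in narrow samples with
$\xi$ equal to the site spacing. Finally, we have computed the DOS. Passing to
the conductance requires a further relation, such as Mott's formula used in
Ref.~\cite{MOI}.

In summary, the nonlinear mean-field equations have an explicit solution that
contains the two dips, their logarithmic evolution, and their erasure under any
gate history. The solution is fixed by the percolation probability and the
spectral data of the Coulomb kernel, with no assumed distribution of relaxation
times. It identifies the swerve and the domino effect as consequences of
screening by a growing conducting network.

\bigskip
{\bf Appendix: Derivation.}
Constants $C,c>0$ are independent of $\xi$, $N$ and the $\epsilon_i$. They may
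depend on $T$, except in band-edge terms, where that dependence is shown.
Estimates involving positions hold in probability. The operator,
Hilbert-Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$,
and we use $\|XY\|_1\le\|X\|_2\|Y\|_2$. The matrix $U$ has entries $U(r_{ij})$
and zero diagonal. The function $U(r)$ is a positive superposition of Gaussians,
\[
U(r)=\frac{2e^2}{\sqrt\pi\,\kappa}\int_0^\infty
e^{-z^2(r^2+a^2)}\big(1-e^{-4D^2z^2}\big)\,dz .
\]
Hence $\cU\ge0$ and $U\ge-\eta$, where $\eta=U(0)\to0$. We take $L$ large enough
that $\eta<2T$.

{\it (a) Geometry.}
We use two results of continuum percolation~\cite{Penrose}. For $s<s_c$, cluster
diameters have exponential tails. For $s>s_c$, except with probability
$Ce^{-cx}$, a cube of side $x$ contains a crossing cluster and no other cluster
of diameter above $x/10$. Applying the latter to a chain of growing cubes from a
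site to a lead, we see that in both cases a site lies in a closed cluster of
diameter above $x$ with probability at most $Ce^{-cx}$. Closed clusters thus
have sizes with bounded moments, and all have diameter below $\ln^2N$. Away from
the boundary a site is open exactly when its cluster is larger than this, so by
the ergodic theorem the open fraction of a large cube tends to $P(s)$.

Let $O_k$ project on the sites open in step $k$, with $O_1=1$. A {\it block} is a
closed cluster of some step $j+1$ whose sites were open in step $j$. The blocks
partition the sites that end up closed, and each is a union of closed clusters
in all later steps. We tile $\Omega$ with congruent, nearly cubic boxes of side
$\ell\simeq\ln^3N$, and assign each block as a whole to one box that it meets.
Every other site is assigned to its own box. The resulting {\it cells} each
contain $\ell^d[1+o(1)]$ sites. In all but a fraction $o(1)$ of them the open
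fraction in step $k$ is $P_k+o(1)$.

Let $\hU_{ij}$ be the mean of $U(|r-r'|)$ over the boxes assigned to $i$ and $j$.
Then $\hU\ge0$. With $\varrho^2=r_{ij}^2+a^2$, the remainder $R=U-\hU$ obeys
$|R_{ij}|\le C(e^2/\kappa)\min(1/\varrho,\ell/\varrho^2)$ for $i\ne j$, and
$|R_{ii}|\le Ce^2/(\kappa\ell)$. Summation gives
$\|R\|_2^2=O[\ln(1+\ell^2/a^2)+\ell^{-2}]$ in $d=2$ and $O(\ell/L)$ in $d=3$.
Together with the bound on cell populations this yields
\be\label{eq:R}
\|R\|_2^2=o(\Lambda),\qquad \max_i\sum_j|R_{ij}|=o(1),\qquad
\max_i\sum_j\hU_{ij}\le C,\qquad (\hU^2)_{ii}\le C\Lambda/N.
\ee
The first two estimates also hold for the difference between $\cU$ and its
box-averaged version. In particular the $E_i$ are uniformly bounded.

{\it (b) The limit $\xi\to0$.}
The free energy
\[
F=\sum_i\big[(\epsilon_i+V_g)n_i+Tn_i\ln n_i+T(1-n_i)\ln(1-n_i)\big]
+\tfrac12\sum_{i\ne j}U_{ij}(n_i-n_b)(n_j-n_b)
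\]
has Hessian at least $4T-\eta>2T$. Let $n^{(1)}$ be its minimizer at $V_1$. Let
$n^{(k)}$ be its minimizer at $V_k$ with the charge of each closed cluster fixed
at its value in $n^{(k-1)}$. Then $n_i^{(k)}=f(E_i^{(k)}-\mu_i^{(k)})$, where
$\mu^{(k)}$ is zero on open sites and constant on each closed cluster
$\mathcal C$. These states depend smoothly on the $\epsilon_i$. Because the
charge of $\mathcal C$ is conserved, the change in the argument of $f$ cannot
have a strict fixed sign on $\mathcal C$. It is therefore bounded by its
oscillation (maximum minus minimum), and
\be\label{eq:osc}
|n_i^{(k)}-n_i^{(k-1)}|\le\frac1{4T}\osc_{\mathcal C}\big(E^{(k)}-E^{(k-1)}\big),
\qquad i\in\mathcal C.
\ee
The same observation shows by induction that $|\mu_i^{(k)}|\le C$ and
$c\le n_i^{(k)}\le1-c$.

We show by a relative-entropy argument that Eq.~(\ref{eq:kin}) leads to
$n^{(k)}$. Put $\mu_i=\partial F/\partial n_i$ and $\theta_i=f(-\mu_i)$, with
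$\mu=0$ in the leads. With $z_i=1-n_i+n_ie^{E_i/T}$, the net current on a bond is
\[
I_{ij}=e^{-r_{ij}/\xi}\,c_{ij}(\theta_i-\theta_j),\qquad
c_{ij}=\mathcal B(E_j-E_i)\,e^{-E_i/T}z_iz_j,
\]
and $c_{il}=2z_if(E_i)$ for a lead. Thus $c\le c_{ij}\le C$. Define
$H=F(n)-F(n^{(k)})-\mu^{(k)}\cdot(n-n^{(k)})$, so that
$T|n-n^{(k)}|^2\le H\le CN$, and
\[
\frac{dH}{dt}=-\sum_{\rm bonds}I_{ij}
\big[(\mu_i-\mu_j)-(\mu_i^{(k)}-\mu_j^{(k)})\big].
\]
Suppose that no bond length lies within $\delta$ of $s_k$, and let
$\zeta=e^{-\delta/\xi}$. The second difference in the bracket vanishes on bonds
shorter than $s_k$, and $|\mu_i-\mu_j|\ge4T|\theta_i-\theta_j|$. Hence
\[
t_k\frac{dH}{dt}\le-\frac c\zeta\sum_{r_{ij}<s_k}(\theta_i-\theta_j)^2+CN^2\zeta .
\]
At some instant of the step the sum is therefore at most $CN^2\zeta$. By the
Cauchy-Schwarz inequality along paths, $\theta$ then varies by at most
$CN^{3/2}\zeta^{1/2}$ over each cluster, including the leads for open sites.

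The charges of the closed clusters differ from those of $n^{(k)}$ by at most
$\omega+CN^2\zeta$ in total, where $\omega=\sum_i|n_i-n_i^{(k-1)}|$ at the start
of the step. For small $\zeta$ and $\omega$, each closed cluster thus contains a
site with $n_i\ge c/2$ and a site with $n_i\le1-c/2$. So $\theta$ stays away from
$0$ and $1$, and $\mu$ is bounded and varies by at most $CN^{3/2}\zeta^{1/2}$
over each cluster. Convexity gives $H\le(\mu-\mu^{(k)})\cdot(n-n^{(k)})$ at that
instant, and afterwards $H$ grows by at most $CN^2\zeta$. At the end of the step,
\be\label{eq:err}
|n-n^{(k)}|^2\le C\big(N^{5/2}e^{-\delta/2\xi}+\omega\big).
\ee
By induction the error vanishes as $\xi\to0$, uniformly in the $\epsilon_i$. The
argument also applies when a step is at least as long as its predecessor. Its
closed clusters are then unions of the previous ones, whose charges were
conserved, so the previous step drops out. This proves the erasure rule.

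{\it (c) The mean potential.}
Let $\Pi_j^k$ project on the sites whose last open step, up to $k$, is $j$. Thus
$\Pi_j^k=O_j-O_{j+1}$ for $j<k$, and $\Pi_k^k=O_k$. Define $p_j^k$ in the same
way from the $P_j$. Blocks conserve their charge and lie within cells, so we have
the exact relation
\be\label{eq:cell}
\hU n^{(k)}=\hU\sum_{j\le k}\Pi_j^k\,f(E^{(j)}).
\ee
By Eq.~(\ref{eq:R}), $E^{(k)}=\epsilon+v_k+o(1)$ uniformly, where
$v_k=V_k+\hU(n^{(k)}-n_b)$ is constant on cells.

The Dvoretzky-Kiefer-Wolfowitz inequality~\cite{DKW} bounds by $2e^{-2Mx^2}$ the
probability that the empirical distribution function of $M$ independent samples
is anywhere wrong by more than $x$. The projectors depend only on the positions.
Hence, outside an event of probability smaller than any power of $1/N$, we may
replace all cell averages over the $\epsilon_i$ by integrals, with error $o(1)$
uniformly in the shifts $v_j$. This remains true if any one $\epsilon_i$ is
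changed. The exceptional event is negligible below, where all quantities are
bounded by a power of $N$. We obtain, uniformly in $r$,
\[
v_k=V_k+\cU\Big[\sum_jp_j^k\,\bar f(v_j)-n_b\Big]+o(1),\qquad
\bar f(y)=\nu\int_{-W/2}^{W/2}f(\epsilon+y)\,d\epsilon .
\]
The atypical cells do not matter here, since $\cU$ maps bounded functions that
are small in the mean to uniformly small ones.

For $|y|\le W/2-b$ we have $\bar f(y)=\frac12-\nu y+O(\nu Te^{-b/T})$, and
Eq.~(\ref{eq:y}) solves the above equation with this linear $\bar f$. Subtraction
gives
\[
(1+\cU w)(v_k-y_k)=O\big(\max_{j<k}\sup|v_j-y_j|\big)+O(Te^{-b/T})+o(1),
\]
where $0\le w(r)\le\nu$ is $P_k$ times a difference quotient of $-\bar f$. Since
$\cU\ge0$, the inverse
$(1+\cU w)^{-1}=1-\cU\sqrt w\,(1+\sqrt w\,\cU\sqrt w)^{-1}\sqrt w$ is bounded in
mean square. It is also bounded in the supremum norm, as one sees by splitting
the kernel at $r=cL$: the inner part has row integrals below $1/2\nu$ for small
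$c$, and the outer part is at most $C/N$. By induction,
\be\label{eq:LLN}
E_i^{(k)}=\epsilon_i+y_k(r_i)+O(Te^{-b/T})+o(1)\qquad\text{for all }i.
\ee

{\it (d) The dips.}
The dips are far smaller than the error in Eq.~(\ref{eq:LLN}), so we extract them
by an integration by parts. Let $\varphi$ be smooth and supported in $|E|<b/2$. By
Eq.~(\ref{eq:LLN}), $E_i^{(m)}$ passes from below this interval to above it as
$\epsilon_i$ crosses the band. Hence
$\int d\epsilon_i\,\varphi(E_i)\,\partial E_i/\partial\epsilon_i=\int\varphi\,dE$.
Writing $\partial E^{(k)}/\partial\epsilon=1+Z_k$ and
$\Phi={\rm diag}\,\varphi(E_i^{(m)})$, we find
\be\label{eq:stein}
\int g\,\varphi\,dE=\nu N\int\varphi\,dE-\langle\tr\Phi Z_m\rangle .
\ee
For $g_c$ we replace $N$ by $N_c$ and $\Phi$ by $\Phi O_m$.

Let $\chi_k$ be the diagonal matrix with entries $n_i^{(k)}(1-n_i^{(k)})/T$. Let
$(S_k)_{ij}=\chi_{k,i}/\sum_{l\in\mathcal C}\chi_{k,l}$ if $i$ and $j$ lie in the
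same closed cluster $\mathcal C$, and zero otherwise. Then $\|S_k\|\le C$, and
$K_k=(1-S_k)\chi_k$ is symmetric with $0\le K_k\le1/4T$. Differentiating the
conditions that define $n^{(k)}$ gives, for
$X_k=-\partial n^{(k)}/\partial\epsilon$,
\be\label{eq:X}
X_k=K_k(1+Z_k)+S_kX_{k-1},\qquad Z_k=-UX_k .
\ee
Since $U\ge-\eta$, the inverse of $1+K_kU$ is bounded. Thus $\|X_k\|\le C$ and
$\|Z_k\|_2=O(\sqrt\Lambda)$. The local part of the response,
$X_k^0=K_k+S_kX_{k-1}^0$, then satisfies $\|X_k-X_k^0\|_2=O(\sqrt\Lambda)$. It does
not couple different blocks, and summing its rows over a block gives
$\hU X_k^0=\hU\tilde\chi_k$, where $\tilde\chi_k=\sum_j\Pi_j^k\chi_j$.

Differentiating Eq.~(\ref{eq:cell}), we obtain the triangular system
\be\label{eq:Z}
Z_k=-\hU\tilde\chi_k-\hU\sum_{j\le k}\Pi_j^k\chi_jZ_j-RX_k .
\ee
Let $\hZ_k$ solve the same system without the last term. The diagonal
coefficients $1+\hU O_k\chi_k$ have inverses bounded by $1+\|\hU\|/4T$, so
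$\|Z_k-\hZ_k\|_2=o(\sqrt\Lambda)$. We write $\approx$ for equality up to a matrix
whose trace norm is within the error stated below Eq.~(\ref{eq:gc}). Inserting
the last estimate in the difference of the two systems gives
$Z_k-\hZ_k\approx-RX_k\approx-RX_k^0$, that is,
\be\label{eq:split}
Z_m\approx-UX_m^0+\big(\hZ_m+\hU\tilde\chi_m\big).
\ee

The columns of $\hZ_j$ are constant on cells. In the product
$\hU\Pi_j^k\chi_j\hZ_j$ we may therefore replace $\Pi_j^k\chi_j$ by its cell
average, with no error. By (c), this average is $p_j^k\nu+\gamma$, where the root
mean square of $\gamma$ is $o(1)+O(e^{-b/T})$. Equation~(\ref{eq:R}) gives
$\|\hU\gamma\|_2^2\le C(\Lambda/N)\sum_i\gamma_i^2$, while
$\|\hZ_j\|_2\le C(W/T)^C\sqrt\Lambda$. Hence $\hU\gamma\hZ_j\approx0$. Subtracting
consecutive equations of the system, we find
\[
(1+P_k\nu\hU)(\hZ_k-\hZ_{k-1})\approx-\hU O_k(\chi_k-\chi_{k-1}),
\]
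with $\hZ_0=\chi_0=0$. Since
$\tilde\chi_k-\tilde\chi_{k-1}=O_k(\chi_k-\chi_{k-1})$, summation over $k$ yields
\be\label{eq:final}
\hZ_m+\hU\tilde\chi_m\approx\sum_{k=1}^m
P_k\nu\,\hU(1+P_k\nu\hU)^{-1}\hU\;O_k(\chi_k-\chi_{k-1}).
\ee

The diagonal of $P_k\nu\hU(1+P_k\nu\hU)^{-1}\hU$ is constant on cells and at most
$C\Lambda/N$. Because the cell populations are $\ell^d[1+o(1)]$, and by the
continuum version of Eq.~(\ref{eq:R}), it differs from $\lambda_k(r)$ by a
function whose absolute integral is $o(\Lambda)$. Sites open in step $k$ were also
open in step $k-1$, so in Eq.~(\ref{eq:final}) $\chi_k=\chi(E^{(k)})$ and
$\chi_{k-1}=\chi(E^{(k-1)})$. Averaging over each cell as in (c), the trace of
$\Phi$ times Eq.~(\ref{eq:final}) becomes
\[
\nu\int_\Omega d^dr\int dE\,\varphi(E)\sum_kP_k\lambda_k
\big[\chi(E-y_m+y_k)-\chi(E-y_m+y_{k-1})\big],
\]
where the second term is absent for $k=1$. Regrouping the sum gives the dips of
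Eq.~(\ref{eq:g}). For $g_c$ we have $O_mO_k=O_m$, so the explicit factor $P_k$
becomes $P_m$, which gives the dips of Eq.~(\ref{eq:gc}).

{\it (e) Polarization of closed clusters.}
It remains to bound the first term of Eq.~(\ref{eq:split}). On sites open in step
$m$ the matrix $X_m^0$ is diagonal, and $U_{ii}=0$. This term therefore vanishes
for $g_c$, and Eq.~(\ref{eq:gc}) is proved.

For $g$, consider a block $B$ last open in step $j$. On $B$ we have $X_j^0=\chi_j$
and
\[
X_k^0-\chi_j=(1-S_k)(\chi_k-\chi_j)+S_k(X_{k-1}^0-\chi_j),\qquad k>j .
\]
With Eq.~(\ref{eq:osc}), this gives
$\|X_m^0-\chi_j\|\le C\sum_k(\osc_B\mathcal V_k+\eta)$ on $B$, where
$\mathcal V_k(r)=\sum_lU(|r-r_l|)\,d_l$ and $d=n^{(k)}-n^{(k-1)}$. The restriction
of $U+\eta$ to $B$ is positive with trace $\eta|B|$, so the restriction of $U$ has
trace norm at most $2\eta|B|$. The diagonal matrix $\chi_j$ does not contribute to
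the trace. Hence
\[
|\tr\Phi UX_m^0|\le C\eta\sum_{k,B}|B|\,\big(\osc_B\mathcal V_k+\eta\big).
\]
For a unit cube $Q$, let $G_Q$ be the maximum of $|\nabla\mathcal V_k|$ within a
distance $s_2$ of $Q$. We bound the oscillation along a spanning tree of $B$, and
use the Cauchy-Schwarz inequality and the bounded moments of the block sizes.
This gives
\[
\sum_B|B|\osc_B\mathcal V_k\le C\sum_QG_Q\sum_{i\in Q}|B(i)|
=O\Big[\Big(N\sum_QG_Q^2\Big)^{1/2}\Big],
\]
where $B(i)$ is the block containing $i$, taken to be empty if $i$ remains open.

We claim that $\sum_QG_Q^2=O(N/L^2)$. In three dimensions, direct summation of
$|\nabla U|$ gives $G_Q=O(1/L)$. In two dimensions the Fourier transform of $U$ is
at most $2\pi e^2e^{-aq}/(\kappa q)$. Plancherel's theorem then gives, for
$p=1,2,3$,
\[
\int|\nabla^p\mathcal V_k|^2d^2r\le\frac C{L^2}\int e^{-a_0q}
\Big|\sum_ld_le^{iq\cdot r_l}\Big|^2d^2q
\le\frac C{L^2}\sum_{l,l'}\frac{1}{(r_{ll'}^2+a_0^2)^{3/2}}=O(N/L^2),
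\]
and the Sobolev inequality near each $Q$ proves the claim. Altogether
$|\tr\Phi UX_m^0|=O(\eta N/L+\eta^2N)=O(1/a)$. This is $o(\Lambda)$ for every
allowed $a$ in $d=2$, and for $a\to\infty$ in $d=3$, which completes the proof of
Eq.~(\ref{eq:g}).

\begin{thebibliography}{99}
\bibitem{BenChorin} M. Ben-Chorin, Z. Ovadyahu, and M. Pollak, Phys. Rev. B {\bf 48}, 15025 (1993).
\bibitem{Grenet2007} T. Grenet, J. Delahaye, M. Sabra, and F. Gay, Eur. Phys. J. B {\bf 56}, 183 (2007).
\bibitem{ES} A. L. Efros and B. I. Shklovskii, J. Phys. C {\bf 8}, L49 (1975).
\bibitem{TDE} Z. Ovadyahu and M. Pollak, Phys. Rev. Lett. {\bf 79}, 459 (1997); A. Vaknin, Z. Ovadyahu, and M. Pollak, Phys. Rev. Lett. {\bf 81}, 669 (1998).
\bibitem{Yu} C. C. Yu, Phys. Rev. Lett. {\bf 82}, 4074 (1999).
\bibitem{Lebanon} E. Lebanon and M. M\"uller, Phys. Rev. B {\bf 72}, 174202 (2005).
\bibitem{Kozub} V. I. Kozub, Y. M. Galperin, V. Vinokur, and A. L. Burin, arXiv:0805.3840; A. L. Burin and A. K. Kurnosov, arXiv:1007.1043.
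\bibitem{Lemonik} Y. Lemonik and I. Aleiner, arXiv:1402.1525.
\bibitem{Amir2008} A. Amir, Y. Oreg, and Y. Imry, Phys. Rev. B {\bf 77}, 165207 (2008).
\bibitem{Amir2009} A. Amir, Y. Oreg, and Y. Imry, Phys. Rev. Lett. {\bf 103}, 126403 (2009).
\bibitem{AmirRev} A. Amir, Y. Oreg, and Y. Imry, Annu. Rev. Condens. Matter Phys. {\bf 2}, 235 (2011).
\bibitem{Bhandari} P. Bhandari {\it et al.}, arXiv:2002.05331 and arXiv:2306.07771. For recent work on the random-site model see P. Bhandari and V. Malik, arXiv:2606.02999.
\bibitem{MOI} Y. Meroz, Y. Oreg, and Y. Imry, {\it Memory Effects in the Electron Glass}, arXiv:1307.7173.
\bibitem{AHL} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B {\bf 4}, 2612 (1971).
\bibitem{Onsager} L. Onsager, J. Am. Chem. Soc. {\bf 58}, 1486 (1936).
\bibitem{Pankov} S. Pankov and V. Dobrosavljevi\'c, Phys. Rev. Lett. {\bf 94}, 046402 (2005); M. M\"uller and S. Pankov, Phys. Rev. B {\bf 75}, 144201 (2007).
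\bibitem{Penrose} M. Penrose, {\it Random Geometric Graphs} (Oxford University Press, 2003), Chaps. 9 and 10; M. D. Penrose and A. Pisztora, Adv. Appl. Probab. {\bf 28}, 29 (1996).
\bibitem{LPZ} G. Last, M. D. Penrose, and S. Zuyev, arXiv:1601.04945.
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973). The theorem used is that a convolution of log-concave functions is log-concave.
\bibitem{Grenet2012} T. Grenet and J. Delahaye, Phys. Rev. B {\bf 85}, 235114 (2012).
\bibitem{DKW} A. Dvoretzky, J. Kiefer, and J. Wolfowitz, Ann. Math. Stat. {\bf 27}, 642 (1956); P. Massart, Ann. Probab. {\bf 18}, 1269 (1990).
\end{thebibliography}

\end{document}
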